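\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weak stability in injective tensor products]{A characterization of weak stability in injective tensor products with $L_1$ preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

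\begin{abstract}
L\'opez-P\'erez and Medina proved that an $L_1$ predual has a weak stable unit ball exactly when it is purely atomic. We obtain the full vector-valued form of this theorem: for a real or complex $L_1$ predual $X$ and an arbitrary Banach space $Y$, we give necessary and sufficient conditions for $X\iten Y$ to have a weak stable unit ball. Purely atomic $L_1$ preduals fall into four classes, each demanding a different amount of norm stability from $Y$, and renormings of $c_0$ show that the four demands are distinct. It follows that weak stability does not imply norm stability, does not pass from $Y$ to $C(K,Y)$ for scattered $K$, and is not preserved by injective tensor products. For real scalars we also remove the assumption that $X$ is an $L_1$ predual: there is a single space $Q$ such that a Banach space $X$ is an isometric predual of some $\ell_1(\Gamma)$ if, and only if, $X\iten Q$ has a weak stable unit ball.
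\end{abstract}

\maketitle

\section{Introduction}

The unit ball $B_Y$ of a Banach space $Y$ is called \emph{stable} when the midpoint map $B_Y\times B_Y\to B_Y$ is open for the norm topology (see \cite{CP}), and \emph{weak stable} when this map is open for the weak topology. The second property, called CWO in \cite{ABHLP}, says that convex combinations of relatively weakly open subsets of $B_Y$ are relatively weakly open. Haller \cite{Ha} has recently shown that it is enough to test it on slices, so all our results can also be read as statements about convex combinations of slices.

The first examples were the spaces $C_0(K)$ with $K$ scattered \cite{AL,HKP,ABHLP}; see \cite{BF,LMR} for related work on $C^*$-algebras and $L_1$ preduals. Our starting point is the theorem of L\'opez-P\'erez and Medina \cite[Theorem 2.3]{LM}: \emph{a real or complex $L_1$ predual $X$ has a weak stable unit ball if, and only if, it is purely atomic}, that is, $X^*=\ell_1(\Gamma)$ isometrically for some set $\Gamma$.

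For such $X$, the ball of the injective tensor product $X\iten Y$ was known to be weak stable in two cases. In the first, $Y$ is another purely atomic $L_1$ predual \cite[Corollary 2.5]{LM}. In the second, $X=C_0(K)$ and $B_Y$ is both stable and weak stable \cite[Theorem 3.5]{LM}; this extends a result of \cite{ABHLP} for finite-dimensional $Y$. Three questions are left open in \cite{LM}. Is every weak stable ball stable? Is the ball of $C_0(K,Y)$ weak stable whenever those of $C_0(K)$ and $Y$ are? More generally, as asked in \cite{ABHLP}, do injective tensor products preserve weak stability?

In Section 2 we determine all pairs $(X,Y)$, with $X$ an $L_1$ predual, for which $X\iten Y$ has a weak stable unit ball (Theorem \ref{main}). The answer involves an index $\kappa(X)\in\{0,1,2,3\}$, read off from the extreme points of $B_{X^*}$, which measures how much norm stability $B_Y$ must have. In Section 3 we construct spaces showing that no two of the four cases can be merged. In particular, all three questions have negative answers. In Section 4 we prove that weak stability of one tensor product characterizes purely atomic $L_1$ preduals among all real Banach spaces, and we identify the real spaces which preserve weak stability of every second factor. Sections 2 and 3 cover both scalar fields. We have not obtained a complex version of Section 4.

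All Banach spaces are nonzero, $\K$ is the scalar field and $\T$ is the set of scalars of modulus one. Faces are assumed to be convex. For $y\in B_Y$ we put
$$D(y)=\{v\in Y:\|y\pm v\|\le1\},$$
a closed, convex and symmetric subset of $B_Y$. Here and below, an inequality containing $\pm$ is required for both signs. The smallest face of $B_Y$ containing $y$ is
$$\face(y)=\bigcup_{t>0}B_Y\cap(y+tD(y)).$$
The multivalued map $D$ is lower semicontinuous (l.s.c.) for a topology on $Y$ if $\{y\in B_Y:D(y)\cap W\ne\emptyset\}$ is relatively open for every open set $W$. We shall use the following facts throughout.

\begin{lemma}\label{basic}
Let $Y$ be a Banach space.
\begin{enumerate}
\item[i)] $B_Y$ is stable (weak stable) if, and only if, $D$ is l.s.c.\ for the norm (weak) topology.
\item[ii)] If $\|y\|<1$, $v\in D(y)$ and $y_n\to y$ in $B_Y$, then $\dist(v,D(y_n))\to0$.
\item[iii)] If $B_Y$ is weak stable, the closure of a face of $B_Y$ is a face.
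\end{enumerate}
\end{lemma}

\begin{proof}
i) For either topology, $(y,v)\mapsto(y+v,y-v)$ is a homeomorphism from the graph of $D$ onto $B_Y\times B_Y$, under which the midpoint map becomes the first projection.

ii) For $0<\rho<1$ we have $\|y\pm\rho v\|<1$, so $\rho v\in D(y_n)$ eventually.

iii) Let $F$ be a face, $z\in\overline F$, $v\in D(z)$, and let $W$ be a weak neighborhood of $z+v$. By i), for $z'\in F$ close to $z$ there is $v'\in D(z')$ with $z'+v'\in W$. As $z'+v'\in F$, Mazur's theorem gives $z+v\in\overline F$. Hence $\overline F$ meets each open segment of $B_Y$ in a relatively open and closed set, and so it is a face.
\end{proof}

\section{Tensor products with $L_1$ preduals}

We begin with the two notions which appear in the main theorem. For $y\in B_Y$, consider the increasing sets
$$F_0(y)=\{y\},\qquad F_1(y)=\face(y),\qquad F_2(y),\qquad F_3(y)=B_Y,$$
where $F_2(y)$ is the smallest closed face containing $y$. If $B_Y$ is weak stable, then $F_2(y)=\overline{\face(y)}$ by Lemma \ref{basic}. For $\mu$ in a dual ball $B_{X^*}$ we define $F_k^*(\mu)$ in the same way, with ``$w^*$-closed'' in place of ``closed''.

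\begin{definition}
Let $k\in\{0,1,2,3\}$.
\begin{enumerate}
\item[i)] $B_Y$ is \emph{$k$-stable} if $\dist(v,D(y_n))\to0$ whenever $y\in B_Y$, $v\in D(y)$ and $(y_n)$ is a sequence in $F_k(y)$ converging to $y$ in norm.
\item[ii)] Let $X$ be a purely atomic $L_1$ predual. A sequence of pairwise linearly independent extreme points of $B_{X^*}$ is \emph{critical} if it $w^*$-converges to a norm attaining functional of norm one. The index $\kappa(X)$ is the least $k$ such that every critical sequence lies eventually in $\T F_k^*(\mu)$, where $\mu$ is its limit.
\end{enumerate}
\end{definition}

Every ball is $0$-stable, and $3$-stable means stable. Also, $\kappa(X)=0$ means that there are no critical sequences.

Let $X^*=\ell_1(\Gamma)$, with unit vectors $e_\gamma$, and let $Z=X\iten Y$. We regard $T\in Z$ as an operator $X^*\to Y$ which is $w^*$-to-norm continuous on bounded sets. We write $T(\gamma)=Te_\gamma$, and $x(\gamma)=e_\gamma(x)$ for $x\in X$. Then $\|T\|=\sup_\gamma\|T(\gamma)\|$. Since $X^*$ has the Radon--Nikod\'ym and approximation properties, $Z^*=\ell_1(\Gamma,Y^*)$ \cite[Theorem 5.33]{Ry}. Thus, on $B_Z$, weak convergence means weak convergence at each $\gamma$.

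As $X$ is an Asplund space, $B_{X^*}$ is $w^*$-sequentially compact, and each of its nonempty subsets has nonempty relatively $w^*$-open subsets of arbitrarily small diameter (see \cite{Fa}). It follows that every Radon probability on $(B_{X^*},w^*)$ is carried by a norm separable Borel set. Indeed, apply the last property to the supports of the restrictions of the measure to compact sets. By exhaustion we get, for each $j$, countably many compact sets of diameter less than $1/j$ whose union has full measure, and we intersect these unions.

For an ultrafilter $\UU$ on $\Gamma$ put $\mu_\UU=w^*\text{-}\lim_\UU e_\gamma$. For a bounded $v:\Gamma\to Y$ and $\mu\in X^*$ put $v\mu=\sum_\gamma\mu(\gamma)v(\gamma)$. A family $(C_\gamma)_{\gamma\in\Gamma}$ of nonempty closed convex subsets of $B_Y$ will be called \emph{admissible} if
\begin{equation}\label{adm}
\lim_{\gamma\to\UU}\dist(v\mu_\UU,C_\gamma)=0
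\end{equation}
for every $v\in\prod_\gamma C_\gamma$ and every free ultrafilter $\UU$. A \emph{selection} of the family is an element $S\in Z$ with $S(\gamma)\in C_\gamma$ for all $\gamma$.

The use of selections in this problem comes from \cite{LM}. Our tool is a discrete variant of the Lazar--Lindenstrauss selection theorem \cite{LL}, in which the sets are only given at the extreme points. The last step of its proof is Michael's classical iteration.

\begin{lemma}\label{selection}
Let $(C_\gamma)$ be admissible, $G\subset\Gamma$ finite and $c_\gamma\in C_\gamma$ for $\gamma\in G$. Then there is a selection $S$ with $S(\gamma)=c_\gamma$ on $G$. If $\ep>0$ and $R$ is a selection with $\|R(\gamma)-c_\gamma\|\le\ep$ on $G$, we can also require $\|S-R\|\le\ep$.
\end{lemma}

\begin{proof}
For $R\in Z$, let $g_R\in C(\beta\Gamma)$ be the extension of $\gamma\mapsto\dist(R(\gamma),C_\gamma)$. We first show that $\inf_{R\in B_Z}\|g_R\|_\infty=0$. Fix $v\in\prod_\gamma C_\gamma$. By \eqref{adm} and the continuity of $R$,
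\begin{equation}\label{gR}
g_R(\UU)\le\|R\mu_\UU-v\mu_\UU\|\qquad\forall\,\UU\in\beta\Gamma,
\end{equation}
the case of principal ultrafilters being trivial. Suppose that the infimum is $\delta>0$. The set of real continuous functions on $\beta\Gamma$ which dominate some $g_R$, $R\in B_Z$, is convex and does not meet the open convex set $\{g:\max g<\delta\}$. Separation gives a Radon probability $P$ on $\beta\Gamma$ with $\int g_R\,dP\ge\delta$ for all $R\in B_Z$.

The image of $P$ under the continuous map $\UU\mapsto\mu_\UU$ is carried by a norm separable set. So there is a countable $\Gamma'\subset\Gamma$ which supports $\mu_\UU$ for $P$-almost every $\UU$. Now $v$ belongs to the unit ball of $Z^{**}=\ell_\infty(\Gamma,Y^{**})$. By the theorems of Goldstine and Mazur, there are $R_n\in B_Z$ with $\|R_n(\gamma)-v(\gamma)\|\to0$ for all $\gamma\in\Gamma'$. By \eqref{gR} and dominated convergence, $\int g_{R_n}\,dP\to0$, a contradiction.

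Next we check that if $R\in Z$ and $\|g_R\|_\infty<\ep$, then the family
$$C'_\gamma=C_\gamma\cap(R(\gamma)+\ep B_Y)$$
is admissible. Choose $\ep'<\ep$ and $u_\gamma\in C_\gamma$ with $\|u_\gamma-R(\gamma)\|\le\ep'$. Given $v\in\prod_\gamma C'_\gamma$ and a free $\UU$, choose $w_\gamma\in C_\gamma$ with $\lim_\UU w_\gamma=v\mu_\UU$. Then
$$\lim_\UU\|w_\gamma-R(\gamma)\|=\|v\mu_\UU-R\mu_\UU\|\le\ep.$$
Hence, for $0<t<1$, the point $(1-t)w_\gamma+tu_\gamma$ lies in $C'_\gamma$ for all $\gamma$ in a member of $\UU$. So $\lim_\UU\dist(v\mu_\UU,C'_\gamma)\le2t$, and we let $t\to0$.

Alternating these two steps, we get $R_n\in Z$ and admissible families with $C^0_\gamma=C_\gamma$ and $C^n_\gamma=C^{n-1}_\gamma\cap(R_n(\gamma)+2^{-n}B_Y)$. The sequence $(R_n)$ is Cauchy, and its limit is a selection. Thus every admissible family has a selection. Admissibility is preserved when, for $\gamma\in G$, we shrink $C_\gamma$ to $\{c_\gamma\}$, and this gives the first assertion. For the second, do the same with $(C'_\gamma)$.
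\end{proof}

The next lemma allows us to place a prescribed convergent sequence of $B_Y$ along a critical sequence.

\begin{lemma}\label{interpolation}
Assume that $k=\kappa(X)\ge1$ and that $B_Y$ is weak stable. There are $x\in S_X$ and $\mu\in S_{X^*}$, with $\mu(x)=1$, having the following property. Let $y\in B_Y$ and $y_n\in F_k(y)$ with $\|y_n-y\|<2^{-n}$, let $G\subset\Gamma$ be finite and let $0<\eta<1$. Then there are $T\in B_Z$ and extreme points $\nu_n$ of $B_{X^*}$, $w^*$-converging to $\mu$, such that
$$T\nu_n=y_n\quad\forall n\in\N,\qquad\|T(\gamma)-x(\gamma)y\|\le\eta\quad\forall\gamma\in G.$$
\end{lemma}

\begin{proof}
By the definition of $\kappa(X)$, there is a critical sequence, with limit $\mu$, contained in $\T F_k^*(\mu)\setminus\T F_{k-1}^*(\mu)$. Take $x\in S_X$ with $\mu(x)=1$. Multiplying the $e_\gamma$ by elements of $\T$, we may assume that $x(\gamma)\ge0$ for all $\gamma$. The sequence has the form $(\theta_ne_{\gamma_n})$, with $\theta_n\in\T$ and distinct $\gamma_n$. Since $\theta_nx(\gamma_n)\to1$, we have $\theta_n\to1$, and so $e_{\gamma_n}\to\mu$ in the $w^*$-topology.

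Put $\Gamma_0=\{\gamma:e_\gamma\in F_2^*(\mu)\}$. Every $\nu\in F_2^*(\mu)$ satisfies $\nu(x)=1$, so it is a probability vector. It is supported on $\Gamma_0$ because $F_2^*(\mu)$ is a face. This applies to $\mu$, and to $\mu_\UU$ whenever $\Gamma_0\in\UU$. Note also that $x=1$ on $\Gamma_0$.

Suppose first that $k=3$. Then $\gamma_n\notin\Gamma_0$, and after discarding finitely many terms and renumbering, $\gamma_n\notin G$. Let $C_\gamma=\{y\}$ on $\Gamma_0$, $C_{\gamma_n}=\{y_n\}$, and $C_\gamma=B_Y$ elsewhere. If a free ultrafilter $\UU$ contains $\Gamma_0$ or $\{\gamma_n:n\in\N\}$, then $v\mu_\UU=y$ for every $v\in\prod_\gamma C_\gamma$, so \eqref{adm} holds. For the other ultrafilters \eqref{adm} is trivial. Lemma \ref{selection} gives a selection $T$ with $T(\gamma)=x(\gamma)y$ on $G$, and we take $\nu_n=e_{\gamma_n}$.

Suppose now that $k\in\{1,2\}$. Then $\gamma_n\in\Gamma_0$, and $\mu(\gamma_n)=0$ if $k=2$. For $\gamma\in\supp\mu$ choose $t_\gamma\ge1$ so that $\sum\mu(\gamma)t_\gamma<\infty$ and $\{\gamma:t_\gamma\le t\}$ is finite for each $t$. Let $\sigma(\gamma)=\mu(\gamma)t_\gamma$ on $\supp\mu$, and $\sigma(\gamma)=0$ elsewhere. Define
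$$C_\gamma=\begin{cases}B_Y\cap(y+t_\gamma D(y))&\text{if }\gamma\in\supp\mu,\\ \overline{\face(y)}&\text{if }\gamma\in\Gamma_0\setminus\supp\mu,\\ B_Y&\text{if }\gamma\notin\Gamma_0.\end{cases}$$
Each point of $\face(y)$ belongs to all but finitely many $C_\gamma$. If $\Gamma_0\in\UU$ and $v\in\prod_\gamma C_\gamma$, then $v\mu_\UU\in\overline{\face(y)}$. So the family is admissible. Moreover, for both values of $k$, each $y_n$ belongs to $C_{\gamma_m}$ for all large $m$.

Fix $\gamma_*\in\supp\mu$, which we may assume to lie in $G$. Put $a=\mu(\gamma_*)$ and $\eta_n=2^{-n}\eta$. The element $T_0=x\otimes y$ is a selection with $T_0\mu=T_0(\gamma_*)=y$. We construct selections $T_n$ and integers $m_1<m_2<\cdots$, with $\gamma_{m_n}\notin G$, such that
\begin{enumerate}
\item[a)] $T_n(\gamma_{m_j})=y_j$ for $j\le n$, and $T_n=T_0$ on $G\setminus\{\gamma_*\}$;
\item[b)] $T_n(\gamma_*)-y\in(\eta_1+\dots+\eta_n)D(y)$;
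\item[c)] $T_n\mu-y\in a\eta_{n+1}D(y)$;
\item[d)] $\|T_n-T_{n-1}\|\le2^{1-n}$.
\end{enumerate}
Given $T_{n-1}$, we have $\lim_mT_{n-1}(\gamma_m)=T_{n-1}\mu$ and $\|T_{n-1}\mu-y_n\|<2^{1-n}$. So, for $m_n$ large enough, $\gamma_{m_n}\notin G$ and
$$y_n\in C_{\gamma_{m_n}},\qquad\|T_{n-1}(\gamma_{m_n})-y_n\|<2^{1-n},\qquad\sigma(\gamma_{m_n})<a\eta_{n+1}/4.$$
Take a finite set $H\supset G\cup\{\gamma_{m_1},\dots,\gamma_{m_n}\}$ with $\sum_{\gamma\notin H}\sigma(\gamma)<a\eta_{n+1}/4$. The point
$$z=T_{n-1}(\gamma_*)-a^{-1}(T_{n-1}\mu-y)$$
lies in $y+(\eta_1+\dots+\eta_n)D(y)\subset C_{\gamma_*}$, within distance $\eta_n$ of $T_{n-1}(\gamma_*)$. By Lemma \ref{selection} there is a selection $T_n$ satisfying d), with $T_n(\gamma_*)=z$, $T_n(\gamma_{m_n})=y_n$, and $T_n=T_{n-1}$ on the rest of $H$. Then a) and b) hold. The change at $\gamma_*$ cancels $T_{n-1}\mu-y$, so
$$T_n\mu-y=\sum_{\gamma\in\{\gamma_{m_n}\}\cup(\Gamma\setminus H)}\mu(\gamma)\big(T_n(\gamma)-T_{n-1}(\gamma)\big).$$
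The term of index $\gamma$ belongs to $2\sigma(\gamma)D(y)$, which proves c). Finally, take $T=\lim T_n$ and $\nu_n=e_{\gamma_{m_n}}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a real or complex $L_1$ predual and let $Y$ be a Banach space. The following assertions are equivalent:
\begin{enumerate}
\item[i)] The unit ball of $X\iten Y$ is weak stable.
\item[ii)] $X$ is purely atomic, and $B_Y$ is weak stable and $\kappa(X)$-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=X\iten Y$.

i) $\Rightarrow$ ii). Both $X$ and $Y$ are isometric to $1$-complemented subspaces of $Z$, and weak stability passes to such subspaces \cite{ABHLP}. So $B_Y$ is weak stable, and $X$ is purely atomic by \cite[Theorem 2.3]{LM}.

Let $k=\kappa(X)$ and suppose that $B_Y$ is not $k$-stable, so that $k\ge1$. Passing to a subsequence and separating, we find $y\in B_Y$, $v\in D(y)$, $\ep>0$, $y_n\in F_k(y)$ with $\|y_n-y\|<2^{-n}$, and $f_n\in S_{Y^*}$ such that
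\begin{equation}\label{sep}
\re f_n(u)\le\re f_n(v)-\ep\qquad\forall u\in D(y_n).
\end{equation}
Let $f$ be a $w^*$-cluster point of $(f_n)$, and take $x$ and $\mu$ from Lemma \ref{interpolation}. We have $x\otimes v\in D(x\otimes y)$. Hence, for every $T$ in some relative weak neighborhood of $x\otimes y$ in $B_Z$, there is $V\in D(T)$ with $\re f(V\mu)>\re f(v)-\ep$. For suitable $G$ and $\eta$, the element $T$ given by Lemma \ref{interpolation} lies in this neighborhood. For the corresponding $V$ we have $V\nu_n\in D(y_n)$, and $V\nu_n\to V\mu$ in norm. Now \eqref{sep} yields $\re f(V\mu)\le\re f(v)-\ep$, a contradiction.

ii) $\Rightarrow$ i). Let $k=\kappa(X)$. We claim that $(D(T(\gamma)))_\gamma$ is admissible for every $T\in B_Z$. Take $v\in\prod_\gamma D(T(\gamma))$ and a free ultrafilter $\UU$, and put $y=T\mu_\UU$ and $w=v\mu_\UU$. Then $w\in D(y)$. If \eqref{adm} fails, there are $\ep>0$ and distinct $\gamma_n$ such that
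\begin{equation}\label{bad}
T(\gamma_n)\to y,\qquad\dist(w,D(T(\gamma_n)))>\ep\quad\forall n\in\N.
\end{equation}
By Lemma \ref{basic}, $\|y\|=1$. We may assume that $(e_{\gamma_n})$ $w^*$-converges to some $\mu$, and then $T\mu=y$. Take $y^*\in S_{Y^*}$ with $y^*(y)=1$. The element $x=y^*\circ T$ belongs to $B_X$ and $\mu(x)=1$, so $(e_{\gamma_n})$ is critical. This is impossible if $k=0$. If $k=3$, then \eqref{bad} contradicts stability.

If $k\in\{1,2\}$, then eventually $e_{\gamma_n}=\theta_n\nu_n$ with $\theta_n\in\T$ and $\nu_n\in F_k^*(\mu)$. As $\nu_n(x)=1$, we have $\theta_n\to1$. The set $B_{X^*}\cap T^{-1}(F_k(y))$ is a face containing $\mu$, and it is $w^*$-closed if $k=2$. Therefore $T\nu_n\in F_k(y)$ and $T\nu_n\to y$. By $k$-stability,
$$\dist(w,D(T(\gamma_n)))=\dist(\overline{\theta_n}w,D(T\nu_n))\to0,$$
against \eqref{bad}. This proves the claim.

Now let $T_0\in B_Z$ and $V_0\in D(T_0)$. Let $G\subset\Gamma$ be finite and, for $\gamma\in G$, let $W_\gamma$ be a weakly open set containing $V_0(\gamma)$. Since $B_Y$ is weak stable,
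$$U=\{T\in B_Z:D(T(\gamma))\cap W_\gamma\ne\emptyset\ \ \forall\gamma\in G\}$$
is a relative weak neighborhood of $T_0$. For $T\in U$, the claim and Lemma \ref{selection} give $V\in D(T)$ with $V(\gamma)\in W_\gamma$ for all $\gamma\in G$. So $D$ is weakly l.s.c.\ on $B_Z$.
\end{proof}

In particular, if $B_Y$ is stable and weak stable, then $X\iten Y$ has a weak stable unit ball for every purely atomic $L_1$ predual $X$. For spaces of continuous functions, the norm stability assumed in \cite[Theorem 3.5]{LM} turns out to be necessary, except in the discrete case.

\begin{corollary}\label{CK}
Let $K$ be a nonempty locally compact Hausdorff space. The unit ball of $C_0(K,Y)$ is weak stable if, and only if, $K$ is scattered, $B_Y$ is weak stable, and either $K$ is discrete or $B_Y$ is stable.
\end{corollary}

\begin{proof}
Recall that $C_0(K)$ is purely atomic exactly when $K$ is scattered. If $K$ is discrete, there are no critical sequences. If $K$ is scattered and not discrete, it has an infinite compact subset. By sequential compactness of the dual ball, there are distinct points $t_n\ne t$ with $t_n\to t$. The sequence $(\delta_{t_n})$ is critical and $F_2^*(\delta_t)=\{\delta_t\}$, so $\kappa(C_0(K))=3$.
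\end{proof}

All four values of $\kappa$ occur. We have seen that $\kappa(c_0)=0$ and $\kappa(c)=3$. Put $s(x)=\sum_n2^{-n}x_n$ and
\begin{align*}
X_1&=\{x\in c:\lim x_n=s(x)\},\\
X_2&=\{(x,z)\in c\oplus_\infty c:\lim x_n=s(z),\ \lim z_n=s(x)\}.
\end{align*}
The first space is one of the hyperplanes studied in \cite{CMPP}. In both spaces every functional is an absolutely summable combination of coordinate functionals. Also, any initial segments with entries of modulus at most one can be completed by constant tails to an element of the ball. So the coordinate functionals form an isometric $\ell_1$-basis of the dual. In $X_1^*$ they converge to the norm attaining functional $s$ and belong to $\face(s)$, whence $\kappa(X_1)=1$. In $X_2^*$ each of the two coordinate sequences is critical and lies outside the support of its limit. The $w^*$-closed face generated by either limit contains both sequences, whence $\kappa(X_2)=2$.

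\section{Weak stability versus norm stability}

Our aim here is to show that each condition on $Y$ in Theorem \ref{main} is strictly stronger than the preceding one. We need a finite-dimensional fact. Its cases of real polytopes and of complex $\ell_1^n$ are essentially contained in \cite{ABHLP}.

\begin{lemma}\label{finite}
Let $H$ be a finite set and let $P\subset\K^H$ be defined by finitely many inequalities $\sum_hc_{j,h}|z_h|\le1$, with $c_{j,h}\ge0$. Suppose that $z\pm v/\rho\in P$, where $0<\rho<1$. Then for $z'\in P$ close to $z$ there is $v'$ such that $z'\pm v'\in P$, $|v'_h|=|v_h|$ for all $h$, and $v'\to v$ as $z'\to z$.
\end{lemma}

\begin{proof}
Suppose that the $j$-th inequality is an equality at $z$. For each $h$ with $c_{j,h}>0$ we then have $|z_h+v_h/\rho|+|z_h-v_h/\rho|=2|z_h|$. So $v_h=r_hz_h/|z_h|$ with $r_h$ real and $|r_h|\le\rho|z_h|$, where $v_h=r_h=0$ if $z_h=0$. Moreover, $\sum_hc_{j,h}r_h=0$. For all coordinates arising in this way with $z_h\ne0$, put $v'_h=r_hz'_h/|z'_h|$. For the other coordinates put $v'_h=v_h$. If $z'$ is close to $z$, each inequality which was an equality at $z$ has the same left-hand side at $z'\pm v'$ as at $z'$. The remaining inequalities are strict at $z\pm v$, and hence at $z'\pm v'$.
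\end{proof}

Fix $k\in\{0,1,2\}$. Put $b_n=1-n^{-2}$ and, for $n>m\ge1$,
$$\tau_{m,n}=\begin{cases}1-n^{-2}&\text{if }k=0,\\ 1-n^{-1}&\text{if }k=1,\\ 1-m^{-1}&\text{if }k=2.\end{cases}$$
Let $E=c\oplus_\infty c_0(\{(m,n)\in\N^2:n<m\})$. We write its elements as $p=(a,w)$, with $a_\infty=\lim a_n$. Let $L_m$ be the subspace of $E$ given by the equations
\begin{equation}\label{Lm}
a_n=\tau_{m,n}a_m\quad(n>m),\qquad w_{m,n}=\tfrac14(a_n-b_na_m)\quad(n<m).
\end{equation}
Represent each of these equations by a functional of norm $1/(4m^2)$. Let $(\varphi_{m,i})_{i\in\N}$ list these functionals, each one infinitely many times. Thus $p\in L_m$ if, and only if, $\lim_i\varphi_{m,i}(p)=0$. Writing $\varphi(p)=(\varphi_{m,i}(p))_{m,i}$, define
$$Y_k=\{(a,w,u)\in E\times\ell_\infty(\N^2):u-\varphi(a,w)\in c_0(\N^2)\},$$
$$\|(a,w,u)\|=\max\Big\{\|w\|_\infty,\ \|u\|_\infty,\ \sup_{m,i}\Big(|a_m|+\frac{|u_{m,i}|}{m+i}\Big)\Big\}.$$
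This norm is equivalent to the supremum norm, and $(p,u)\mapsto(p,u-\varphi(p))$ is an isomorphism onto $E\oplus c_0(\N^2)$. So $Y_k$ is isomorphic to $c_0$. On bounded sets, weak convergence means convergence of all coordinates and of $a_\infty$.

We call $m$ \emph{active} for $y=(a,w,u)\in B_{Y_k}$ if $|a_m|=1$. In this case $u_{m,i}=0$ for all $i$, which forces $(a,w)\in L_m$. This is the purpose of the variable $u$. Consequently, $y$ has at most one active index $m$, and then $|a_\infty|\ge1-1/m$. If moreover $(\alpha,\omega,\zeta)\in D(y)$, then $\alpha_m=0$ and $m$ is active for $y\pm(\alpha,\omega,\zeta)$. Hence $(\alpha,\omega)\in L_m$ and
\begin{equation}\label{active}
\alpha_n=0\quad(n\ge m),\qquad\omega_{m,n}=\alpha_n/4\quad(n<m),\qquad\zeta_{m,i}=0\quad(i\in\N).
\end{equation}

\begin{proposition}\label{Yweak}
The ball $B_{Y_k}$ is weak stable. Moreover, if $y^r\to y$ in norm in $B_{Y_k}$ and the set of active indices of the points $y^r$ is bounded, then $\dist(v,D(y^r))\to0$ for all $v\in D(y)$.
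\end{proposition}

\begin{proof}
Let $y=(a,w,u)\in B_{Y_k}$. For both assertions it suffices to approximate a vector $v=(\alpha,\omega,\zeta)\in\rho D(y)$ with $0<\rho<1$. For each $n\in\N\cup\{\infty\}$, either $|a_n|=1$ and $\alpha_n=0$, or $|a_n\pm\alpha_n|<1$. Put $q=(\alpha,\omega)$ and fix $\eta>0$. Given $N,M\in\N$, let $H$ be the finite set of coordinates $a_m,w_{m,n},u_{m,i}$ with $m\le N$ and $i\le M$. We can choose $N>1/\eta$, and then $M$, arbitrarily large and such that:
\begin{enumerate}
\item[a)] outside $H$ we have $|\omega_{m,n}|\le\eta$, $|\zeta_{m,i}-\varphi_{m,i}(q)|\le\eta$ and $|u_{m,i}|\le1/3$;
\item[b)] if $|a_\infty|=1$, then $|\alpha_n|\le\eta$ for $n>N$;
\item[c)] if $|a_\infty|<1$, then $|a_n\pm\alpha_n|\le1-2/N$ for $N<n\le\infty$;
\item[d)] $|a_m\pm\alpha_m|<1-1/M$ whenever $m\le N$ and $|a_m|<1$.
\end{enumerate}
For $y'=(a',w',u')$ in a small relative weak neighborhood $U$ of $y$, we shall construct $v'=(\alpha',\omega',\zeta')\in D(y')$.

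Apply Lemma \ref{finite} to those inequalities defining $B_{Y_k}$ which only involve $H$. This defines $v'$ on $H$ so that $y'\pm v'$ satisfy these inequalities and $|v'|=|v|$ on $H$. Shrinking $U$, we may assume that $|v'-v|\le\eta$ on $H$, that $|a'_\infty-a_\infty|<1/N$, and that
\begin{equation}\label{slack}
|a'_m\pm\alpha'_m|<1-1/M\qquad\text{whenever }m\le N\text{ and }|a_m|<1.
\end{equation}
For $n>N$, put $\alpha'_n=\alpha_n$ if $|a_\infty|<1$ and $|a'_n\pm\alpha_n|\le1-1/N$, and put $\alpha'_n=0$ otherwise. If $|a_\infty|<1$, the first alternative holds eventually, by c). So in all cases $\alpha'\in c$ and $\alpha'_\infty=\alpha_\infty$. Put $\omega'=0$ outside $H$.

Suppose that $y'$ has an active index $m$. We check that $\alpha'_n=0$ for $n\ge m$. If $m\le N$, then $m$ is active for $y$ by \eqref{slack}, and we use \eqref{active} together with $|\alpha'_n|\le|\alpha_n|$. If $m>N$, then $|a_\infty|>1-2/N$, so $|a_\infty|=1$ by c), and $\alpha'_n=0$ for all $n>N$. For this $m$ we redefine $\omega'_{m,n}=\alpha'_n/4$, $n<m$. Then $(\alpha',\omega')\in L_m$, and $|w'_{m,n}\pm\omega'_{m,n}|\le3/4$ by \eqref{Lm}. The estimate $|v'-v|\le\eta$ on $H$ is preserved, by \eqref{active}.

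Whether or not $y'$ has an active index, we have now defined $q'=(\alpha',\omega')\in B_E$. Outside $H$ put
\begin{equation}\label{zeta}
\zeta'_{m,i}=\begin{cases}\varphi_{m,i}(q')&\text{if }|u'_{m,i}|\le\frac12\text{ and }|a'_m\pm\alpha'_m|\le1-\frac1{m+i},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{slack} and the definition of $\alpha'$, the condition on $a'_m\pm\alpha'_m$ in \eqref{zeta} is automatic when $\alpha'_m\ne0$. Since $|\varphi_{m,i}(q')|\le1/4$, it follows that $y'\pm v'$ satisfy all the inequalities defining $B_{Y_k}$.

We must verify that $v'\in Y_k$. If $m$ is active for $y'$, then $\zeta'_{m,i}=\varphi_{m,i}(q')=0$ outside $H$. If it is not, then $|a'_m\pm\alpha'_m|<1$ and $\limsup_i|u'_{m,i}|\le1/4$, so $\zeta'_{m,i}=\varphi_{m,i}(q')$ for large $i$. Thus each row of $\zeta'-\varphi(q')$ is finitely supported, and for $m>N$ the $m$-th row is bounded by $1/(4m^2)$. Hence $v'\in Y_k$ and $v'\in D(y')$. As $|v'-v|\le\eta$ on $H$ and $\alpha'_\infty=\alpha_\infty$, this proves that $D$ is weakly l.s.c.

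For the second assertion, take $N$ larger than all the active indices of the $y^r$. Let $y'=y^r$, with $r$ so large that $y'\in U$ and $\|y'-y\|<\min\{1/N,1/6\}$. Then $\omega'=0$ outside $H$, and $\|q'-q\|\le\eta$ by a), b) and c). Consider a coordinate $u_{m,i}$ outside $H$. If $m>N$, then $|\zeta'_{m,i}-\zeta_{m,i}|\le\eta+1/(2m^2)$. If $m\le N$ and $|a_m|<1$, the first alternative in \eqref{zeta} holds, so $|\zeta'_{m,i}-\zeta_{m,i}|\le\eta+\eta/4$. If $|a_m|=1$, then $\zeta_{m,i}=\varphi_{m,i}(q)=0$ and $|\zeta'_{m,i}|\le\eta/4$. Altogether, $\|v'-v\|_\infty\le2\eta$.
\end{proof}

\begin{theorem}\label{examples}
For $k=0,1,2$, the real or complex space $Y_k$ is isomorphic to $c_0$, and its unit ball is weak stable and $k$-stable, but not $(k+1)$-stable.
\end{theorem}

\begin{proof}
For $k$-stability we may assume that $k\in\{1,2\}$. By Proposition \ref{Yweak}, it suffices to rule out a sequence $y^r=(a^r,w^r,u^r)\in F_k(y)$ which converges to $y=(a,w,u)$ and has active indices $m_r\to\infty$. For such a sequence, $a^r_{m_r}\to a_\infty$, so $|a_\infty|=1$.

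If $k=2$, the points $y'$ of the ball with $a'_\infty=a_\infty$ form a closed face containing $y$. It does not contain $y^r$, because $|a^r_\infty|=1-1/m_r$. This is a contradiction.

If $k=1$, note that $w^r_{m_r,n}\to0$ for each $n$, so \eqref{Lm} gives $a_n=b_na_\infty$. Fix $r$. There is $s>0$ with $\|y+s(y-y^r)\|\le1$. But for large $n$,
$$|(1+s)a_n-sa^r_n|\ge(1+s)(1-n^{-2})-s(1-n^{-1})>1,$$
again a contradiction.

We turn to the failure of $(k+1)$-stability. Define a bounded operator $J:c\to Y_k$ by $Ja=(a,0,\varphi(a,0))$. For $a\in B_c$, we have $Ja\in B_{Y_k}$ provided that, for each $m$,
\begin{equation}\label{J}
\sup_i|\varphi_{m,i}(a,0)|\le1-|a_m|.
\end{equation}
This inequality holds if $(a,0)\in L_m$ or if $|a_m|\le1-1/(4m^2)$. Put $b=(b_n)$ and
$$b^m=(b_1,\dots,b_{m-1},1,\tau_{m,m+1},\tau_{m,m+2},\dots).$$
Then $(b^m,0)\in L_m$, $0\le b^m_n\le b_n$ for $n\ne m$, and $\|b^m-b\|\le1/m$. So $y=Jb$ and $y^m=Jb^m$ lie in the ball, and $y^m\to y$. Since $b_1=0$, the vector $v=J(\frac12,0,0,\dots)$ belongs to $D(y)$. For $m\ge2$, \eqref{active} gives
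$$\dist(v,D(y^m))\ge\inf_{\lambda\in\K}\max\{|\lambda-\tfrac12|,|\lambda|/4\}=\tfrac1{10}.$$

It remains to see that $y^m\in F_{k+1}(y)$, which is trivial for $k=2$. If $h\in c$ is finitely supported, then $J(b-sh)\in B_{Y_k}$ for small $s>0$. Hence $J(b+h)\in\face(y)$ whenever $\|J(b+h)\|\le1$. This settles $k=0$.

For $k=1$ and $r>m$, let $b^{m,r}$ agree with $b^m$ up to the coordinate $r$, and with $b$ after it. Then $b^{m,r}\to b^m$ as $r\to\infty$. For $0<t<1$, the sequence $a=(1-t)b^{m,r}+tb$ satisfies $0\le a_n\le b_n$ for $n\ne m$. For large $r$ it also satisfies
$$\sup_i|\varphi_{m,i}(a,0)|\le\frac{\|b^{m,r}-b^m\|+t}{4m^2}\le\frac t{m^2}=1-|a_m|.$$
By \eqref{J}, $Ja$ lies in the ball. As $a-b$ is finitely supported, $Ja\in\face(y)$. Letting $r\to\infty$ and then $t\to0$, we get $y^m\in\overline{\face(y)}$.
\end{proof}

Combining Theorems \ref{main} and \ref{examples}, we answer the three questions recalled in the introduction.

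\begin{corollary}\label{answers}
Let $X$ be a purely atomic $L_1$ predual and $k\in\{0,1,2\}$. Then $X\iten Y_k$ has a weak stable unit ball if, and only if, $\kappa(X)\le k$. In particular, $B_{Y_2}$ is weak stable but not stable, and the unit ball of $c\iten Y_2=C(\N\cup\{\infty\},Y_2)$ is not weak stable, although the balls of both factors are.
\end{corollary}

This should be compared with Haller's renorming of $c_0$ in \cite[Proposition 4.1]{Ha}. There, too, weak stability is destroyed by changing the tail of a convergent sequence. That example serves a different purpose, namely to separate weak stability from its variant involving closures.

\section{A characterization among all real Banach spaces}

Throughout this section the scalars are real. We show that the structure of an $L_1$ predual can itself be recovered from weak stability. Let $Q$ be the space of pairs $(t,\xi)$, where $t\in\mathbb R$ and $\xi=(\xi_{n,j})_{n\in\N,\,1\le j\le3}$, such that
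$$\xi_{n,1}+\xi_{n,2}+\xi_{n,3}=t\quad\forall n\in\N,\qquad\lim_n\xi_{n,j}=t/3\quad(j=1,2,3),$$
with the norm $\max\{|t|,\|\xi\|_\infty\}$. It is isomorphic to $c_0$, and on its unit ball weak convergence is coordinatewise convergence.

\begin{lemma}\label{Q}
The ball $B_Q$ is stable and weak stable.
\end{lemma}

\begin{proof}
Let $y\in B_Q$ and $v=(s,\zeta)\in\rho D(y)$, with $0<\rho<1$. At each coordinate, either $v$ vanishes or $|y\pm v|<1$. Moreover, $|y\pm v|\le1/2$ at all but finitely many coordinates. So $v\in D(y')$ for all $y'\in B_Q$ close to $y$ in norm, which proves stability.

Fix $N\in\N$. If $y'=(t',\xi')\in B_Q$ is weakly close to $y$, then $|t'\pm s|\le1$ and $|\xi'_{n,j}\pm\zeta_{n,j}|\le1$ for $n\le N$. The latter inequality also holds for all large $n$. Let $n$ be one of the finitely many remaining indices. Among the three numbers $\xi'_{n,j}$, at most one is positive or at most one is negative. Hence $\sum_j|\xi'_{n,j}|\le2+|t'|$, and
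$$\sum_j(1-|\xi'_{n,j}|)\ge1-|t'|\ge|s|.$$
So we can replace $(\zeta_{n,j})_j$ by a triple with sum $s$ whose entries have moduli at most $1-|\xi'_{n,j}|$. We obtain an element of $D(y')$ which agrees with $v$ in the first coordinate and for $n\le N$.
\end{proof}

A \emph{median} of three points $f_1,f_2,f_3$ of a Banach space is a point $m$ such that $\|f_i-f_j\|=\|f_i-m\|+\|m-f_j\|$ for $i\ne j$. The next lemma belongs to the known theory of ball intersections and median spaces (see \cite{Li,Ve}). We include a proof for completeness.

\begin{lemma}\label{median}
If every triple in a real Banach space $E$ has exactly one median, then $E$ is isometric to an $L_1$ space.
\end{lemma}

\begin{proof}
Let $C$ be a maximal convex cone on which the norm is additive, and order $E$ by $C$. By maximality, $C$ is closed and contains every $g$ such that $\|g+c\|=\|g\|+\|c\|$ for all $c\in C$. Also, $C$ is hereditary: if $g+h\in C$ and $\|g+h\|=\|g\|+\|h\|$, then $g\in C$. Indeed, $\|g+c\|\ge\|g+h+c\|-\|h\|=\|g\|+\|c\|$ for $c\in C$.

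Fix $f\in E$ and let $S=\{u\in C:\|u\|+\|f-u\|=\|f\|\}$. Chains in $S$ are Cauchy nets, because $S$ is bounded and the norm is additive on $C$. So $S$ has a maximal element $u$. Given $c\in C$, the median $d$ of $0,f-u,c$ lies in $C$, and $u+d\in S$. Thus $d=0$, which means that $\|u-f+c\|=\|u-f\|+\|c\|$. Hence $u'=u-f\in C$, and we have
$$f=u-u',\qquad u,u'\in C,\qquad\|f\|=\|u\|+\|u'\|.$$
If $f=w-w'$ is another such decomposition, then both $u$ and $w$ are medians of $0,f,u+w$, so $u=w$.

Suppose that $c\ge0$ and $c\ge f$, and let $d$ be the median of $0,c,c-f$. Then $d\in C$, and $f=(c-d)-(c-f-d)$ is a decomposition as above. So $c=u+d\ge u$. Therefore $u=f\vee0$, $E$ is a vector lattice, and $\|\,|f|\,\|=\|u+u'\|=\|f\|$. As the norm is additive on $C$, Kakutani's representation theorem for abstract $L$-spaces applies.
\end{proof}

\begin{theorem}\label{general}
For a real Banach space $X$, the following assertions are equivalent:
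\begin{enumerate}
\item[i)] $X^*$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\item[ii)] $X\iten Y$ has a weak stable unit ball whenever $B_Y$ is stable and weak stable.
\item[iii)] $X\iten Q$ has a weak stable unit ball.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} and Lemma \ref{Q} give i) $\Rightarrow$ ii) $\Rightarrow$ iii). Assume iii). By Theorem \ref{main}, it is enough to prove that $X$ is an $L_1$ predual.

An element $V\in X\iten Q$ has coordinates $V_0,V_{n,j}\in X$, with $\sum_jV_{n,j}=V_0$, and $\|V\|$ is the supremum of their norms. Let $x_1,x_2,x_3\in B_X$ have sum zero. Let $T^n$ be the element whose $n$-th triple is $(x_1,x_2,x_3)$ and whose other coordinates vanish. Then $\|T^n\|\le1$. Also $T^n=x_1\otimes p_n+x_2\otimes q_n$ with $(p_n)$ and $(q_n)$ weakly null in $Q$, so $T^n\to0$ weakly.

Given $f\in X^*$ and $\ep>0$, the weakly open set $\{V:f(V_0)>\|f\|-\ep\}$ meets $D(0)$: take $V_0=x$ and $V_{n,j}=x/3$ for a suitable $x\in B_X$. Hence it meets $D(T^n)$ for some $n$. The $n$-th triple of a point in the intersection gives $v_1,v_2,v_3\in X$ such that
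\begin{equation}\label{triple}
\|x_j\pm v_j\|\le1\quad(j=1,2,3),\qquad f(v_1+v_2+v_3)>\|f\|-\ep.
\end{equation}

Now fix $f_1,f_2,f_3\in X^*$ and put $\Phi(g)=\sum_j\|f_j-g\|$ for $g\in X^*$. By the Hahn--Banach theorem, $\Phi$ attains its minimum at some $m\in X^*$, and
$$\Phi(m)=\sup\Big\{\sum_jf_j(x_j):x_j\in B_X,\ x_1+x_2+x_3=0\Big\}.$$
For $g\in X^*$ and such a triple $(x_j)$, apply \eqref{triple} with $f=m-g$. We get
\begin{align*}
\Phi(g)+\Phi(m)&\ge\sum_j(f_j-g)(x_j+v_j)+\sum_j(f_j-m)(x_j-v_j)\\
&\ge2\sum_jf_j(x_j)+\|g-m\|-\ep.
\end{align*}
It follows that
\begin{equation}\label{fermat}
\Phi(g)\ge\Phi(m)+\|g-m\|\qquad\forall g\in X^*.
\end{equation}
For $g=f_i$, this reads $\sum_{j\ne i}\|f_i-f_j\|\ge\sum_{j\ne i}(\|f_i-m\|+\|m-f_j\|)$. By the triangle inequality, $m$ is a median of $f_1,f_2,f_3$. At every median, $\Phi$ takes the value $\frac12\sum_{i<j}\|f_i-f_j\|$, so \eqref{fermat} shows that there is no other one. By Lemma \ref{median}, $X^*$ is an $L_1$ space.
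\end{proof}

Theorems \ref{main} and \ref{general}, together with Corollary \ref{answers}, identify the real spaces for which the tensor product question of \cite{ABHLP} has a positive answer for every second factor.

\begin{corollary}
For a real Banach space $X$, the following assertions are equivalent:
\begin{enumerate}
\item[i)] $X\iten Y$ has a weak stable unit ball whenever $Y$ does.
\item[ii)] $X\iten Q$ and $X\iten Y_0$ have weak stable unit balls.
\item[iii)] $X$ is a purely atomic $L_1$ predual and $\kappa(X)=0$.
\end{enumerate}
\end{corollary}

By sequential compactness of $B_{X^*}$, the condition $\kappa(X)=0$ says that $\mu(x)<1$ for every $x\in S_X$ and every $w^*$-accumulation point $\mu$ of the extreme points of $B_{X^*}$. This is the polyhedrality condition of Gleit and McGuigan. Its relation with norm preserving extensions of compact operators is described in \cite[Section 4]{CMPP}.

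\end{document}
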